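\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\db}{\mathrm{db}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\wdisc}{\mathrm{wdisc}}
\newcommand{\DISC}{\mathrm{DISC}_{\cQ,d}}
\newcommand{\WDISC}{\mathrm{WDISC}_{\cQ,d}}
\newcommand{\CL}{\mathrm{CL}_{\cQ,d}}
\newcommand{\DEV}{\mathrm{DEV}_{\cQ,d}}
\newcommand{\MIN}{\mathrm{MIN}_{\cQ,d}}

\begin{document}

\title{Quasirandomness in hypergraphs via switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

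\begin{abstract}
For graphs, an even distribution of edges, the correct count of every small subgraph and a small signed count of four-cycles all describe the same property. Towsner showed that $k$-uniform hypergraphs admit such an equivalence for every system of proper subsets of $[k]$, and Aigner-Horev, Conlon, H\`an, Person and Schacht found a combinatorial proof.

We give a simpler proof, made up of three short lemmas. Its main point is that the deviation of a hypergraph is invariant under switching signs, which reduces the passage from deviation to discrepancy to the inequality $\EE Z^2\ge(\EE Z)^2$. We also give a short proof that the minimiser property belongs to the same list.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A structure is called quasirandom if it passes certain tests that a random structure would pass. The theory began with graphs, in the work of Thomason~\cite{Tho} and of Chung, Graham and Wilson~\cite{CGW}. For graphs $G_n$ on $n$ vertices and a fixed $d\in[0,1]$, the \emph{discrepancy} condition
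\begin{equation}\label{eq:graphdisc}
 e(G_n[S])=d\binom{|S|}{2}+o(n^2)\quad\text{for all } S\subseteq V(G_n)
\end{equation}
is equivalent to the \emph{counting} condition
\begin{equation}\label{eq:graphcount}
 N_F(G_n)=d^{e(F)}n^{v(F)}+o(n^{v(F)})\quad\text{for every fixed } F,
\end{equation}
where $N_F$ counts labelled copies of $F$. Both are equivalent to small \emph{deviation}: if edges get weight $1-d$ and non-edges get weight $-d$, then the weighted number of four-cycles is $o(n^4)$.

For $k$-uniform hypergraphs with $k\ge3$, the direct analogues of~\eqref{eq:graphdisc} and~\eqref{eq:graphcount} are no longer equivalent. Chung and Graham~\cite{CG} and Kohayakawa, R\"odl and Skokan~\cite{KRS} showed that counting all hypergraphs corresponds to discrepancy with respect to $(k-1)$-uniform hypergraphs. Discrepancy with respect to vertex sets corresponds to counting linear hypergraphs, by results of Kohayakawa, Nagle, R\"odl and Schacht~\cite{KNRS} and of Conlon, H\`an, Person and Schacht~\cite{CHPS}. Intermediate notions were studied by Lenz and Mubayi~\cite{LM1,LM2}.

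Towsner~\cite{Tow} unified these results by attaching a notion of quasirandomness to each set system $\cQ$ on $[k]$, and he proved the corresponding equivalences in ultraproducts. Aigner-Horev, Conlon, H\`an, Person and Schacht~\cite{ACHPS} then gave a finite proof that four properties are equivalent: discrepancy, weighted discrepancy, counting and deviation. The equivalence of weighted discrepancy and deviation also appears in Conlon and Lee's theory of reflection hypergraphs~\cite[Lemma~5.8]{CL}. See~\cite{CS} for a survey.

The proof in~\cite{ACHPS} passes from discrepancy to weighted discrepancy by random rounding, from there to counting, and then to deviation by inclusion and exclusion over induced copies. Its central step is the return from deviation to weighted discrepancy. This is an induction over partly doubled hypergraphs that carry weight functions, in which each application of the Cauchy--Schwarz inequality removes one weight and duplicates the others.

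Here we remove all the weights at once, before any inequality is applied. We may take them to be signs, and then they cancel in pairs on the hypergraph that defines the deviation, just as signs placed on the vertices of a four-cycle do. What remains is the unweighted fact that doubling a hypergraph at least squares its density. We also obtain counting directly from unweighted discrepancy, so the rounding step disappears, and we obtain deviation from counting by expanding one product.

The cancellation of signs is borrowed from communication complexity. Viola and Wigderson~\cite{VW} used the same invariance for the octahedron, which is the case $\cQ=\binom{[k]}{k-1}$, to bound correlations with multiparty protocols. Our contribution is to observe that it works for every $\cQ$ and to build the equivalence around it. The other tools are standard: the edge-by-edge proof of the counting lemma (as in~\cite{LS} for graphs), the use of extreme points for cut norms, and the doubling inequality, which is noted for indicator functions in~\cite{ACHPS}. None of the proofs below relies on a quoted result.

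\section{Definitions and the main result}

\subsection{Quasirandom properties for hypergraphs}
Fix $k\ge2$, $d\in[0,1]$ and a system $\cQ$ of proper subsets of $[k]$. We use the definitions of~\cite{ACHPS}, with slightly different notation. Let $H=(V,E)$ be a $k$-uniform hypergraph on $n$ vertices. For $x\in V^k$ and $Q\subseteq[k]$, write $x_Q=(x_i)_{i\in Q}\in V^Q$. Define symmetric functions $h,g\colon V^k\to[-1,1]$ by
\[
 h(x)=\begin{cases}1&\text{if }\{x_1,\dots,x_k\}\in E,\\0&\text{otherwise,}\end{cases}
 \qquad\qquad g=h-d.
\]

\begin{definition}[$\DISC$]
$H$ satisfies $\DISC(\eps)$ if, for all sets $G_Q\subseteq V^Q$ ($Q\in\cQ$), we have $|\sum_{x\in K}g(x)|\le\eps n^k$. Here $K$ consists of the $k$-tuples $x$ of distinct vertices with $x_Q\in G_Q$ for all $Q\in\cQ$.
\end{definition}

\begin{definition}[$\WDISC$]
$H$ satisfies $\WDISC(\eps)$ if, for all weights $w_Q\colon V^Q\to[-1,1]$ ($Q\in\cQ$) that vanish on tuples with a repeated entry,
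\[
 \Big|\sum_{x\in V^k}g(x)\prod_{Q\in\cQ}w_Q(x_Q)\Big|\le\eps n^k.
\]
\end{definition}

The counting property concerns hypergraphs whose edges overlap only in ways permitted by $\cQ$.

\begin{definition}[$\cQ$-simple]
A $k$-uniform hypergraph $F$ is \emph{$\cQ$-simple} if its edges can be ordered so that each edge $e$ has an enumeration $u_1,\dots,u_k$ of its vertices with the following property: for every earlier edge $e'$, the set $\{i\colon u_i\in e'\}$ is contained in a member of $\cQ$.
\end{definition}

\begin{definition}[$\CL$]
For a $\cQ$-simple $F$, we say that $H$ satisfies $\CL(F,\eps)$ if $|N_F(H)-d^{e(F)}n^{v(F)}|\le\eps n^{v(F)}$.
\end{definition}

Let $F$ be $k$-partite, with vertex classes indexed by $[k]$. Its \emph{$Q$-doubling} $\db_Q(F)$ consists of two copies of $F$ glued along the classes indexed by $Q$. Let $M=M_\cQ$ be obtained from a single edge by doubling once for each $Q\in\cQ$.

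An edge $e_\omega$ of $M$ is specified by a vector $\omega\in\Omega=\{0,1\}^{\cQ}$ that records the copy chosen at each doubling. Class $i$ is duplicated exactly when $i\notin Q$, so the $i$-th vertex of $e_\omega$ may be named
\[
 \big(i,\ (\omega(Q))_{Q\in\cQ,\ i\notin Q}\big).
\]
This description, due to Towsner~\cite{Tow}, shows that the order of the doublings is irrelevant. It also shows the following for each $Q\in\cQ$.
\begin{itemize}
\item[(M1)] If $\omega$ and $\omega'$ differ only at $Q$, then $e_\omega$ and $e_{\omega'}$ have the same $i$-th vertex for all $i\in Q$.
\item[(M2)] If $\omega(Q)\ne\omega'(Q)$, then $e_\omega$ and $e_{\omega'}$ have different $i$-th vertices for all $i\notin Q$.
\end{itemize}
Since $[k]\notin\cQ$, (M2) implies that $M$ has $m=2^{|\cQ|}$ edges. It also implies that every subhypergraph of $M$ is $\cQ$-simple: take the edges in any order and enumerate their vertices by class.

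\begin{definition}[$\MIN$]
$H$ satisfies $\MIN(\eps)$ if $|E|\ge(d-\eps)\binom nk$ and $N_M(H)\le(d^m+\eps)n^{v(M)}$.
\end{definition}

\begin{definition}[$\DEV$]
$H$ satisfies $\DEV(\eps)$ if
\[
 \sum_\varphi\prod_{e\in E(M)}g(\varphi(e))\le\eps n^{v(M)},
\]
where $\varphi$ ranges over the injections $V(M)\to V$.
\end{definition}

The degenerate case $\cQ=\varnothing$ requires an absolute value in the last definition, since otherwise edgeless hypergraphs would satisfy $\DEV$ for every $d$. With that reading, all five properties just say that the density is close to $d$, and the results below are immediate. In the proofs we therefore assume $\cQ\ne\varnothing$.

\subsection{Main results}
A sequence $(H_n)$, where $H_n$ has $n$ vertices, \emph{satisfies} one of these properties if, for each $\eps>0$ (and each $\cQ$-simple $F$ in the case of $\CL$), it holds for all but finitely many $H_n$. Two properties are \emph{equivalent} if they are satisfied by the same sequences.

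\begin{theorem}[\cite{Tow,ACHPS}]\label{thm:main}
Let $k\ge2$ and $d\in[0,1]$, and let $\cQ$ be any system of proper subsets of $[k]$. Then $\DISC$, $\WDISC$, $\CL$ and $\DEV$ are equivalent.
\end{theorem}

In Section~\ref{sec:proof} we prove this by means of the single cycle
\begin{equation}\label{eq:plan}
 \DISC\Longrightarrow\CL\Longrightarrow\DEV\Longrightarrow\WDISC\Longrightarrow\DISC.
\end{equation}
Towsner's theorem also covers $\MIN$, but the proof of this part is omitted from~\cite{ACHPS} as technical. We give a short one in Section~\ref{sec:min}, which is not needed for Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:min}
The property $\MIN$ is equivalent to those in Theorem~\ref{thm:main}.
\end{proposition}

\section{Equivalences of quasirandom properties}\label{sec:proof}

We work with averages. For $f\colon V^k\to\RR$, let $\EE f$ be its mean and let
\[
 t(F,f)=\EE_\varphi\prod_{e\in E(F)}f(\varphi(e)),
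\]
where $\varphi\colon V(F)\to V$ is a uniformly random map. If $f$ is not symmetric, then $F$ will be $k$-partite and the vertices of each edge are listed by class. Let $\disc(H)$ and $\wdisc(H)$ be the maxima of
\begin{equation}\label{eq:corr}
 \Big|\EE_{x\in V^k}\,g(x)\prod_{Q\in\cQ}w_Q(x_Q)\Big|
\end{equation}
over all weights $w_Q$ with values in $\{0,1\}$ and in $[-1,1]$, respectively.

Tuples with a repeated entry and non-injective maps contribute $O(1/n)$ to the averages in question. Hence, along a sequence, the four properties read
\begin{align*}
 \DISC&\colon\ \disc(H)=o(1), & \CL&\colon\ t(F,h)=d^{e(F)}+o(1)\text{ for each $\cQ$-simple }F,\\
 \WDISC&\colon\ \wdisc(H)=o(1), & \DEV&\colon\ t(M,g)\le o(1).
\end{align*}
The last implication in~\eqref{eq:plan} holds because $\disc(H)\le\wdisc(H)$. The next three lemmas give the others, and so prove Theorem~\ref{thm:main}.

\subsection{\texorpdfstring{$\DISC\Longrightarrow\CL$}{DISC implies CL}}
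We delete one edge at a time.

\begin{lemma}\label{lem:count}
If $F$ is $\cQ$-simple, then $|t(F,h)-d^{e(F)}|\le e(F)\,\disc(H)$.
\end{lemma}

\begin{proof}
We use induction on $e(F)$, the case $e(F)=0$ being trivial. Let $e=\{u_1,\dots,u_k\}$ be the last edge of $F$, enumerated as in the definition of $\cQ$-simplicity. Deleting it, while keeping all vertices, leaves a $\cQ$-simple hypergraph $F'$, and
\[
 t(F,h)-d\,t(F',h)=\EE_\varphi\,g(\varphi(e))\prod_{e'\in E(F')}h(\varphi(e')).
\]
Fix $\varphi$ outside $e$ and put $x_i=\varphi(u_i)$. Each factor $h(\varphi(e'))$ is now a $\{0,1\}$-valued function of $x_Q$ for some $Q\in\cQ$. Grouping the factors by $Q$, we see that the average over $x$ has the form in~\eqref{eq:corr} with $\{0,1\}$-valued weights. Hence $|t(F,h)-d\,t(F',h)|\le\disc(H)$, and the induction hypothesis for $F'$ completes the proof.
\end{proof}

\subsection{\texorpdfstring{$\CL\Longrightarrow\DEV$}{CL implies DEV}}
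Every subhypergraph of $M$ is $\cQ$-simple, so the following suffices.

\begin{lemma}\label{lem:expand}
If $|t(F,h)-d^{e(F)}|\le\eps$ for all spanning $F\subseteq M$, then $|t(M,g)|\le2^m\eps$.
\end{lemma}

\begin{proof}
Expanding the product of the $m$ factors $h-d$ gives
\[
 t(M,g)=\sum_{F}(-d)^{m-e(F)}\,t(F,h),
\]
where $F$ ranges over the spanning subhypergraphs of $M$. Replacing each $t(F,h)$ by $d^{e(F)}$ changes the sum by at most $2^m\eps$ and turns it into $(d-d)^m=0$.
\end{proof}

\subsection{\texorpdfstring{$\DEV\Longrightarrow\WDISC$}{DEV implies WDISC}}
Let $f\colon V^k\to\RR$ be arbitrary, let $F$ be $k$-partite and let $Q\in\cQ$. Given the values of $\varphi$ on the classes indexed by $Q$, its restrictions to the two copies of $F$ in $\db_Q(F)$ are independent and identically distributed. If $Z$ denotes the conditional expectation of the product of $f$ over the edges of one copy, then
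\[
 t(\db_Q(F),f)=\EE Z^2\ge(\EE Z)^2=t(F,f)^2.
\]
Starting from a single edge and doubling once for each $Q\in\cQ$, we obtain
\begin{equation}\label{eq:mean}
 t(M,f)\ge|\EE f|^m\qquad\text{for every } f\colon V^k\to\RR.
\end{equation}
We apply this to a switching of $g$.

\begin{lemma}\label{lem:switch}
We have $\wdisc(H)^m\le t(M,g)$.
\end{lemma}

\begin{proof}
The expression~\eqref{eq:corr} is convex in each individual value of each weight, so its maximum $\wdisc(H)$ is attained by weights with values in $\{-1,1\}$. For such weights, put
\[
 f(x)=g(x)\prod_{Q\in\cQ}w_Q(x_Q).
\]
For each $Q$, pair the edges $e_\omega$ of $M$ by flipping the coordinate $\omega(Q)$. By (M1), for every $\varphi$ the two edges of a pair receive the same sign from $w_Q$. Thus all signs cancel in $\prod_\omega f(\varphi(e_\omega))$, and~\eqref{eq:mean} gives
\[
 t(M,g)=t(M,f)\ge|\EE f|^m=\wdisc(H)^m.\qedhere
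\]
\end{proof}

\section{The minimiser property}\label{sec:min}

In this section we prove Proposition~\ref{prop:min}. For $S\subseteq\Omega$, place the function $h$ on the edges $e_\omega$ with $\omega\in S$ and the constant $d$ on the remaining edges of $M$. The resulting density is
\[
 a(S)=d^{m-|S|}\,\EE_\varphi\prod_{\omega\in S}h(\varphi(e_\omega)).
\]
The next lemma is a form of the subgraph domination enjoyed by weakly norming hypergraphs~\cite{Hat,CL}. Its proof is the familiar folding argument, as in~\cite{CL} and in the chessboard estimates of statistical mechanics~\cite{FILS}.

\begin{lemma}\label{lem:fold}
For every $S\subseteq\Omega$, we have $a(S)\le\max\{d^m,\,t(M,h)\}$.
\end{lemma}

\begin{proof}
For $Q\in\cQ$ and $b\in\{0,1\}$, let $S^{Q,b}$ be the set of all $\omega$ that lie in $S$ once $\omega(Q)$ is reset to $b$. View $M$ as a $Q$-doubling, whose $b$-th half consists of the edges $e_\omega$ with $\omega(Q)=b$. Condition on the values of $\varphi$ on the classes indexed by $Q$, and let $Z_b$ be the conditional expectation of the product of the functions that $S$ places on the $b$-th half. The halves are conditionally independent, and $S^{Q,b}$ places these same functions on both of them. Therefore
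\[
 2a(S)=2\,\EE Z_0Z_1\le\EE Z_0^2+\EE Z_1^2=a(S^{Q,0})+a(S^{Q,1}).
\]
So if $S$ maximises $a$, then $S^{Q,0}$ does too. Applying this for each $Q$ in turn leads to the maximiser $\Omega$ if $S$ contains the zero vector, and to $\varnothing$ otherwise. Finally, $a(\Omega)=t(M,h)$ and $a(\varnothing)=d^m$.
\end{proof}

We now use the lemma to compare $h$ with the midpoint of $h$ and $d$. This is a convexity argument; for the relation between convexity and graph norms, see~\cite{LeeS}.

\begin{proof}[Proof of Proposition~\ref{prop:min}]
Both $M$ and a single edge are $\cQ$-simple, so $\CL$ implies $\MIN$. Conversely, $\MIN$ says that $\EE h\ge d-o(1)$ and $t(M,h)\le d^m+o(1)$. By Lemma~\ref{lem:fold}, each of the $2^m$ numbers $a(S)$ is at most $d^m+o(1)$. By~\eqref{eq:mean}, their average is
\[
 2^{-m}\sum_{S\subseteq\Omega}a(S)=t\Big(M,\frac{h+d}{2}\Big)\ge\Big(\frac{\EE h+d}{2}\Big)^m\ge d^m-o(1).
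\]
Hence $a(S)=d^m+o(1)$ for every $S$, and so
\[
 t(M,g)=\sum_{S\subseteq\Omega}(-1)^{m-|S|}a(S)=o(1).
\]
This is $\DEV$.
\end{proof}

\end{document}
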